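# A necessary and sufficient condition for Schröder-type antipode formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méndez and Liendo expressed the antipode of the natural Hopf algebra of a set operad as a signed sum over enriched Schröder trees. We formulate their cancellation-free formula for polynomial Hopf algebras whose coproduct counts factorizations, and prove that it holds if and only if a local independence condition holds. Trees are then replaced by antimatroids. The formula extends to all convolution powers and lifts to homology. We obtain cancellation-free antipodes for modular lattices with submodular functions, noncrossing partition lattices of all finite Coxeter groups, weak order intervals, and finite lattices of torsion classes.

## 1. Introduction

### Known results

The main theorem of Méndez and Liendo [ML], extending Haiman and Schmitt [HS], states that in the natural Hopf algebra of a set operad

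$$S(t_{\tau(m)})=\sum_{\widehat\eta(T)=m}(-1)^{|\mathrm{Iv}(T)|}\prod_{v\in \mathrm{Iv}(T)}t_{\tau(m_v)}.\tag{1}$$

Here $T$ runs over the enriched Schröder trees that evaluate to $m$, $\mathrm{Iv}(T)$ is the set of internal vertices, and $\tau$ denotes isomorphism type.

The general forest formulas rest on *right-sidedness*: the coproduct of a generator is linear in one tensor factor. Menous and Patras [MP] treat all conilpotent right-sided polynomial Hopf algebras, including their iterated coproducts. Einziger [E1] has a forest formula for every hereditary family of posets. She proves that it is cancellation-free exactly in the right-sided case.

Beyond that case, separate arguments give cancellation-free formulas for several families, including:

- generalized permutahedra (Aguiar and Ardila [AA]);
- noncrossing partitions of type A (Einziger [E2], Ehrenborg and Happ [EHa], with an extension in [EHe]);
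- lattices of order ideals, regarded as set families (Marshall and Martin [MM]).

Benedetti and Bergeron [BB] and Foissy [Fo] give formulas for classes of set-based Hopf monoids. Campos and Vallette [CV] give graph-sum formulas for the groups attached to properads.

We replace right-sidedness by a weaker condition, which is also necessary for the general form of (1).

### Setting

Let $H$ be a bialgebra that is a polynomial ring over $\mathbb Z$, with counit vanishing on the generators. We compose arrows of a category from left to right. A *chain* of an arrow $h$ is a sequence $(f_1,\dots,f_k)$ of nonidentity arrows with composite $h$. Identities have the empty chain.

A *model* of $H$ consists of a small category and a map $w$ from arrows to monomials, whose image contains all generators. Write $|f|=\deg w(f)$, and for composable $f,g$ write

$$f\perp g\iff w(fg)=w(f)w(g).$$

We require:

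- **(M1)** Every arrow has finitely many chains, and $w(f)=1$ exactly when $f$ is an identity.
- **(M2)** $\Delta w(h)=\sum_{fg=h}w(f)\otimes w(g)$.
- **(M3)** If $f\perp g$, $f\perp g'$ and $fg=fg'$, then $g=g'$.

Axiom (M3) is automatic for posets. It also holds for all set operads, cancellative or not (§6.1). By (M1), an identity has no nonempty chain. By (M1) and (M2), $H$ is conilpotent, so it has an antipode, given by the usual chain formula [Sc]:

$$S(w(h))=\sum_{(f_1,\dots,f_k)\text{ chain of }h}(-1)^k\,w(f_1)\cdots w(f_k).\tag{2}$$

An arrow $p$ is *prime* if $|p|=1$. A *component* of $g$ is a prime $p$ such that $g=pv$ for some $v$ with $p\perp v$.

A chain is *normal* if, for each $i$, no component $p$ of $f_{i+1}$ satisfies $f_i\perp p$.

A *diagram* is an equivalence class of chains under the moves

$$(\dots,f,g,\dots)\leftrightarrow(\dots,fg,\dots)\qquad\text{for } f\perp g.$$

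A diagram $D$ has a well-defined composite, weight $w(D)=\prod w(f_i)$, and degree $|D|=\sum|f_i|$. For operads, the diagrams of an operation are its enriched Schröder trees.

Call a composable pair $(f,g)$ *bad* if $f\perp p$ for every component $p$ of $g$, but $f\not\perp g$. The **independence condition** says that there are no bad pairs.

### New results

**Theorem A.** For any model, the following are equivalent.

1. The independence condition holds.
2. Every diagram contains exactly one normal chain.
3. For every arrow $h$,
$$S(w(h))=\sum_{(f_1,\dots,f_k)\text{ normal chain of }h}(-1)^{|f_1|+\dots+|f_k|}\,w(f_1)\cdots w(f_k).\tag{3}$$

Suppose these conditions fail, and let $n\ge3$ be the least value of $|f|+|g|$ on a bad pair. Modulo terms of degree greater than $n$, the right side of (3) minus the left side is

$$(-1)^n\Big(1-\frac{1+(-1)^n}{n}\Big)\sum w(p)w(g),\tag{4}$$

summed over the bad pairs $(p,g)$ with $pg=h$, $|p|=1$ and $|g|=n-1$.

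Formula (3) is cancellation-free because the degree of a monomial determines its sign.

Diagrams form a category under concatenation. Let $L(D)$ be the set of left divisors of $D$, ordered by left divisibility. Let $Z(L,k)$ be the zeta polynomial of a finite lattice $L$, which counts multichains $\hat0=x_0\le\dots\le x_k=\hat1$.

**Theorem B.** Assume the independence condition, and let $h$ be a nonidentity arrow.

1. Each $L(D)$ is the lattice of feasible sets of an antimatroid on $|D|$ elements.
2. For every $k\in\mathbb Z$, the $k$-th convolution power of $S$ satisfies
$$S^{*k}(w(h))=\sum_{D\text{ diagram of }h}(-1)^{|D|}\,Z(L(D),k)\,w(D).$$
3. Let $C(h)$ be the free abelian group on the chains of $h$, graded by length, with differential
$$d(f_1,\dots,f_k)=\sum_{i=1}^{k-1}(-1)^i(f_1,\dots,f_if_{i+1},\dots,f_k).$$
Its homology is computed by a free complex with one generator in degree $|D|$ for each diagram $D$ of $h$.

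For operads, the generators in part 3 are those of the bar construction; compare Fresse's levelization theorem [Fr]. This accounts for the resemblance between (1) and the bar construction that was noted in [ML].

**Theorem C.** The independence condition holds for:

1. natural Hopf algebras of set operads, where (3) becomes (1), and Einziger's right-sided families;
2. the Hopf algebra of finite modular lattices equipped with a submodular function;
3. the Marshall–Martin Hopf algebra of set families closed under union and intersection;
4. the incidence Hopf algebras generated by the intervals of
   - the noncrossing partition lattice of any finite Coxeter group,
   - the weak order of any Coxeter group,
   - any finite lattice of torsion classes of a finite-dimensional algebra, in particular any Tamari lattice.

Part 1 recovers known formulas. The Boolean case of part 2 is the Hopf algebra of [AA]. The order-ideal case of part 3 is in [MM], and type A noncrossing partitions are in [E2, EHa]. To my knowledge, Theorem A is new, as are Theorem B and parts 2–4 of Theorem C in this generality.

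We treat commutative Hopf algebras with a model, whereas [MP] allows arbitrary structure constants. Necessity in Theorem A refers to formula (3), not to every conceivable cancellation-free formula.

## 2. Split factorizations

Call a composable sequence *split* if the degree of its composite is the sum of the degrees of its entries. Write $u\preceq g$ if $g=uv$ with $u\perp v$. By (M3), $v$ is unique, and we denote it by $u\backslash g$. Put $B(g)=\{u:u\preceq g\}$.

**Lemma 1.**

(a) We have $|fg|\le|f|+|g|$, with equality exactly when $f\perp g$. The set $B(g)$ has $\binom{|g|}{j}$ elements of degree $j$.

(b) The following are equivalent: $(e,f,g)$ is split; $e\perp f$ and $ef\perp g$; $f\perp g$ and $e\perp fg$.

(c) The relation $\preceq$ is a partial order. If $f\perp g$, then $u\mapsto fu$ is an isomorphism from $B(g)$ onto the interval $[f,fg]$ of $B(fg)$.

(d) $B(g)$ is a Boolean lattice, ranked by degree. Its atoms are the components of $g$.

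*Proof.* (a) For a generator $t$, the counit axiom shows that $\Delta t$ is $t\otimes1+1\otimes t$ plus terms of total degree at least 2. So if $w(h)=t_1\cdots t_n$, the lowest-degree part of $\Delta w(h)$ is $\prod_i(t_i\otimes1+1\otimes t_i)$. Compare this with (M2), in which nothing cancels.

(b) This follows from (a).

(c) Transitivity follows from (b), and antisymmetry follows from degrees. If $u\preceq g$, then $(f,u,u\backslash g)$ is split, so $f\preceq fu\preceq fg$.

Conversely, an element of $[f,fg]$ has the form $fu$, where $(f,u,v)$ is split and $fuv=fg$. Then $uv=g$ by (M3), so $u\preceq g$. The map is injective by (M3). Applying the same argument with any $u'\preceq g$ in place of $g$ shows that the map preserves and reflects order.

(d) We induct on $n=|g|$, the case $n\le1$ being clear. (Compare the characterization of Boolean algebras among binomial posets in [ER].) Let $A(u)$ be the set of components of $u$.

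By (a) and (c), a component $p$ of $g$ lies below exactly $n-1$ of the $n$ elements of degree $n-1$. The remaining element has $n-1$ components, so its set of components is $A(g)\setminus\{p\}$. By induction, every proper subset of $A(g)$ is therefore of the form $A(u)$. Since $|B(g)|=2^n$, the order-preserving map $A:B(g)\to2^{A(g)}$ is bijective.

Suppose $A(u)\subseteq A(u')$ with $u'\ne g$. The Boolean lattice $B(u')$ contains an element with component set $A(u)$, and this element must be $u$. Thus $A$ is an isomorphism. ∎

Two chains of primes lie in the same diagram exactly when they are connected by *exchanges*. An exchange replaces adjacent primes $p\perp q$ by the other split factorization of $pq$ into primes. Indeed, by (d), the split refinements of a chain into primes form one exchange class, and the moves defining diagrams preserve this class.

For composable $f,g$, put

$$J(f,g)=\{u\preceq g: f\perp u\}.$$

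By (b), this is a down-set of $B(g)$. Let $u$ be the join of its atoms. By (d),

$$\text{either } u \text{ is the greatest element of } J(f,g), \text{ or } (f,u) \text{ is bad.}\tag{5}$$

## 3. Sufficiency

Write $[f]$ for the diagram of the chain $(f)$, or for the empty diagram if $f$ is an identity. Put

$$z(D)=\sum_{(f_1,\dots,f_k)\in D}(-1)^k.$$

Then (2) reads $S(w(h))=\sum_Dz(D)w(D)$, summed over the diagrams of $h$.

The next proof adapts the greedy normal forms of Cartier and Foata [CF] and of Garside germs [DDM].

**Proposition 2.** Let $N\le\infty$, and suppose no bad pair has $|f|+|g|\le N$. To each diagram $D$ with $|D|\le N$ one can attach an arrow $\alpha(D)$ with the following properties.

(a) We have $D=[f]E$ for some $E$ if and only if $f\preceq\alpha(D)$. In that case $E$ is unique.

(b) $D$ contains exactly one normal chain. If $D$ is nonempty, this chain begins with $\alpha(D)$.

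(c) $z(D)=(-1)^{|D|}$.

*Proof.* All total degrees below are at most $N$, so by (5) each set $J$ that occurs has a greatest element. Let arrows act on composable pairs consisting of an arrow and a diagram by

$$f\cdot(g,E)=\big(fu,\ [u\backslash g]E\big),\qquad u=\max J(f,g).$$

This multiplies the diagram $[g]E$ on the left by $[f]$. Identities act trivially.

We claim that if $e\perp f$, then

$$e\cdot(f\cdot(g,E))=(ef)\cdot(g,E).\tag{6}$$

Let $u=\max J(f,g)$. By Lemma 1(b), $v\in J(ef,g)$ if and only if $v\preceq u$ and $e\perp fv$. By Lemma 1(c), $v\mapsto fv$ therefore maps $J(ef,g)$ isomorphically onto $\{k\in J(e,fu):f\preceq k\}$.

Since $f\in J(e,fu)$, the latter set contains $\max J(e,fu)$. Hence $\max J(e,fu)=fv$, where $v=\max J(ef,g)$. The left side of (6) is then

$$\big(efv,\ [v\backslash u][u\backslash g]E\big)=\big(efv,\ [v\backslash g]E\big),$$

which is the right side.

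For any chain $(f_1,\dots,f_k)\in D$, define

$$(\alpha(D),\omega(D))=f_1\cdot(f_2\cdots(f_k\cdot(1,\varnothing))).$$

By (6), this does not depend on the chain. Also $D=[\alpha(D)]\,\omega(D)$.

(a) Suppose $D=[f]E$, and put $u=\max J(f,\alpha(E))$. Then

$$\alpha(D)=fu,\qquad \omega(D)=[u\backslash\alpha(E)]\,\omega(E).\tag{7}$$

So $f\preceq\alpha(D)$, and $E=[u]\,\omega(D)=[f\backslash\alpha(D)]\,\omega(D)$ is determined. Conversely, this expression supplies $E$ for every $f\preceq\alpha(D)$.

(b) A chain is normal exactly when every $J(f_i,f_{i+1})$ consists of the identity alone. Let $(f_1,\dots,f_k)\in D$ be normal. By (7) and induction on $k$, we get $\alpha(D)=f_1$, and $\omega(D)$ is the diagram of $(f_2,\dots,f_k)$. This proves uniqueness.

For existence, let $D$ be nonempty. By (a), $\alpha(D)$ is not an identity. Apply (7) to $D=[\alpha(D)]\,\omega(D)$ and compare degrees: $J(\alpha(D),\alpha(\omega(D)))$ is trivial. So $\alpha(D)$ followed by the normal chain of $\omega(D)$, which exists by induction on degree, is normal.

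(c) The empty diagram is clear. Otherwise, sort the chains of $D$ by their first entry. By (a), induction and Lemma 1(d),

$$z(D)=-\sum_{1\ne f\preceq\alpha(D)}(-1)^{|D|-|f|}=(-1)^{|D|}.\qquad∎$$

Taking $N=\infty$ shows that condition 1 of Theorem A implies conditions 2 and 3.

## 4. Necessity

Suppose bad pairs exist, and let $n$ be their least total degree. A bad pair $(f,g)$ has $|f|\ge1$ and $|g|\ge2$, so $n\ge3$. Proposition 2 applies with $N=n-1$. In particular, (3) is correct in degrees below $n$.

**Step 1. Some bad pair of total degree $n$ has a prime first entry.**

Let $(f,g)$ be bad of total degree $n$, with $|f|\ge2$. Write $f=ep$, where $e\perp p$ and $p$ is prime. For each component $q$ of $g$, the triple $(e,p,q)$ is split, so $p\perp q$ and $e\perp pq$. By minimality of $n$, we have $p\perp g$.

The elements $pq$ are the upper covers of the atom $p$ in the Boolean lattice $B(pg)$. Every component of $pg$ lies below one of them, so it belongs to $J(e,pg)$. On the other hand, $e\perp pg$ would imply $f\perp g$. Thus $(e,pg)$ is bad, has total degree $n$, and has $|e|<|f|$. Iterating proves the claim.

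**Step 2. A poset that measures the error.**

Fix a diagram $D$ of degree $n$, and let $\nu(D)$ be its number of normal chains. Let $P$ be the set of pairs $(f,E)$ with $f$ not an identity and $[f]E=D$. Order $P$ by

$$(f,[u]E)\le(fu,E)\qquad\text{whenever } f\perp u.$$

Call $(p,E)\in P$ a *vertex* if $p$ is prime. Each $(f,E)$ lies above exactly $|f|$ vertices, one for each component of $f$.

Since $|E|<n$, Proposition 2(a) and Lemma 1(c) identify the poset of elements above $(f,E)$ with $J(f,\alpha(E))$. So $(f,E)$ is maximal exactly when $f$ followed by the normal chain of $E$ is normal. Hence $P$ has $\nu(D)$ maximal elements.

Proposition 2(c) gives $z(D)=-\sum_{(f,E)\in P}(-1)^{n-|f|}$. Therefore

$$\nu(D)-(-1)^nz(D)=\sum_{(f,E)\in P}\Big(\mathbf 1[(f,E)\text{ maximal}]+(-1)^{|f|}\Big).$$

Distribute each summand equally among the vertices below it, as in the combinatorial Gauss–Bonnet formula [Le]. This gives

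$$\nu(D)-(-1)^nz(D)=\sum_{\text{vertices }(p,E)}\kappa\big(J(p,\alpha(E))\big),\tag{8}$$

where

$$\kappa(J)=\sum_{u\in J}\frac{\mathbf 1[u\text{ maximal in }J]-(-1)^{|u|}}{|u|+1}.$$

**Step 3. The local contributions.**

We use the identity $\sum_j\binom mj\frac{(-1)^j}{j+1}=\frac1{m+1}$. If $J=J(p,\alpha(E))$ has a greatest element, then $J$ is Boolean, and the identity gives $\kappa(J)=0$.

Otherwise, (5) gives $g\preceq\alpha(E)$ with $(p,g)$ bad. Then $n-1\le|g|\le|E|=n-1$, so $E=[g]$.

Conversely, let $(p,g)$ be bad, with $p$ prime and $[p][g]=D$. Then $\alpha([g])=g$, and minimality of $n$ gives $J(p,g)=B(g)\setminus\{g\}$. This poset has $n-1$ maximal elements, each of degree $n-2$. Hence

$$\kappa(J(p,g))=1-\Big(\frac1n-\frac{(-1)^{n-1}}n\Big)=1-\frac{1+(-1)^n}{n}>0.$$

Multiply (8) by $(-1)^nw(D)$ and sum over the diagrams of $h$ of degree $n$. The result is (4).

By Step 1, (4) is nonzero for some $h$, so condition 3 fails. For a bad pair $(p,g)$ as in Step 1, the diagram $[p][g]$ has at least $n-1\ge2$ normal chains, so condition 2 fails too. This proves Theorem A. ∎

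## 5. Proof of Theorem B

**Part 1.** By Proposition 2(a), diagrams can be cancelled on the left. Thus $L(D)$ is a finite bounded poset, graded by degree. If $D=EF$, the upper covers of $E$ are the diagrams $E[p]$, where $p$ is a component of $\alpha(F)$.

Let $A$ be a set of such components, with join $u$ in $B(\alpha(F))$. Suppose $EG\in L(D)$ lies above $E[p]$ for every $p\in A$. Then $p\preceq\alpha(G)\preceq\alpha(F)$ for all $p\in A$, so $u\preceq\alpha(G)$. Hence $E[u]$ is the join of these covers in $L(D)$.

A finite bounded poset is a lattice if any two elements covering a common element have a join [BEZ, Lemma 2.1]. So $L(D)$ is a lattice.

Every chain in a diagram $[g]$ is split, so $L([g])\cong B(g)$. Thus the interval from $E$ to the join $E[\alpha(F)]$ of its upper covers is Boolean. By the dual form of Edelman's theorem [Ed], a finite lattice with this property is the lattice of feasible sets of an antimatroid. That is, it is a union-closed family of subsets of a set $X$, containing $\varnothing$ and $X$, in which each cover adds one element. Here $|X|=|D|$.

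**Part 2.** For $k\ge1$, (M2) and Proposition 2(c) give

$$S^{*k}(w(h))=\sum_{(D_1,\dots,D_k)}\ \prod_i(-1)^{|D_i|}w(D_i),$$

summed over sequences of possibly empty diagrams with composite $h$. By left cancellation, the sequences with product $D$ correspond to the multichains counted by $Z(L(D),k)$.

Both sides of the asserted formula are polynomial in $k\in\mathbb Z$. For the left side, this follows from $S^{*k}=\sum_j\binom{-k}{j}(\mathrm{id}-\epsilon)^{*j}$, which is a finite sum on $w(h)$. So the formula holds for all $k$.

**Part 3.** Let $F_n\subseteq C(h)$ be spanned by the chains of total degree at most $n$. By Lemma 1(a), it is a subcomplex, and

$$F_n/F_{n-1}=\bigoplus_{|D|=n}C(D).$$

Here $C(D)$ is spanned by the chains in $D$, and its differential keeps only the terms with $f_i\perp f_{i+1}$.

We show that the homology of $C(D)$ is $\mathbb Z$, concentrated in degree $|D|$. As in the construction of cellular homology, the groups $H_n(F_n/F_{n-1})$ then form the required complex. The case $|D|=1$ is clear, so let $|D|\ge2$.

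By the proof of part 1, chains in $D$ correspond to ordered partitions $(X_1,\dots,X_k)$ of $X$ such that $X_1\cup\dots\cup X_{i-1}\cup\{x\}$ is feasible for all $i$ and all $x\in X_i$. The differential merges adjacent blocks whenever the result is again such a partition.

Fix a feasible singleton $\{e\}$. It corresponds to a factorization $D=[p]D'$ with $p$ prime. The partitions with $X_1\ne\{e\}$ span a subcomplex $K$. Up to the sign of the differential, $C(D)/K$ is $C(D')$ shifted by one. By induction, it remains to show that $K$ is acyclic.

We use a split–merge matching in the manner of [BS]:

$$(\dots,Y,\{e\},\dots)\longleftrightarrow(\dots,Y\cup\{e\},\dots),\qquad Y\neq\varnothing.$$

It matches all basis elements of $K$, because $\{e\}$ is feasible and feasible sets are closed under union.

Let $\phi$ be the number of blocks other than $\{e\}$, plus the number of elements in blocks after the one containing $e$. The matched merges preserve $\phi$, and every other merge decreases it. Filtering $K$ by $\phi$, the associated graded complex is a direct sum of complexes $\mathbb Z\xrightarrow{\pm1}\mathbb Z$. So $K$ is acyclic. ∎

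## 6. Proof of Theorem C

In each example, an arrow of degree $n$ is a product of $n$ indecomposable pieces. Choosing which pieces come first gives $2^n$ split factorizations. By Lemma 1(a), there are no others.

### 6.1 Set operads and right-sided families

Let $M$ be a set operad as in [ML]: each $M[U]$ is finite, there are no nullary operations, and the identity is the only unary operation.

Take as objects the partitions of finite subsets of $\mathbb N$. When $\pi$ refines $\rho$, an arrow $\pi\to\rho$ is a family $(m_B)_{B\in\rho}$ with $m_B\in M[\pi|_B]$. Compose by the operad product, and put $w=\prod_Bt_{\tau(m_B)}$, with unary operations contributing 1. Axioms (M1) and (M2) follow from the definition of the natural Hopf algebra.

A factorization $h=fg$ consists of factorizations $h_i=f_ig_i$ of the nonunary operations $h_i$ of $h$. It is split exactly when, for each $i$, one of $f_i$ and $g_i$ is an identity. In that case $f$ and $h$ determine $g$, which proves (M3).

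We always have $|g_i|\le1$, so the components of $g$ correspond to the nonidentity $g_i$. For such a component $p$, the relation $f\perp p$ says that $|f_i|+1=|h_i|=1$. Thus $f_i$ is an identity. If this holds for every component, then $f\perp g$.

The same argument applies to Einziger's families, with $h_i$ the indecomposable factors of an interval. There $|g_i|\le1$ is the definition of right-sidedness.

Finally, a chain of an operation $m$ is an enriched Schröder tree evaluating to $m$, together with a level function. This is a surjection from its internal vertices onto $\{1,\dots,k\}$, strictly increasing towards the root. Normality says that each vertex of level $i+1\ge2$ has a child of level $i$. So the level of a vertex is its greatest distance to a leaf below it. Each tree occurs exactly once, and (3) is (1).

### 6.2 Modular lattices with submodular functions

An element of a bounded poset is *central* if it corresponds to $(\hat1,\hat0)$ in some decomposition as a product $P\times Q$. Its *complement* corresponds to $(\hat0,\hat1)$. By a classical theorem of Birkhoff, the central elements form a Boolean algebra, and finite bounded posets factor uniquely into directly indecomposable ones (see [E1, §3]).

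Consider pairs $(L,r)$, where $L$ is a finite modular lattice and $r:L\to\mathbb R$ satisfies $r(\hat0)=0$ and

$$r(a\vee b)+r(a\wedge b)\le r(a)+r(b).$$

Give an interval $[x,y]$ the function $r-r(x)$. Isomorphism classes of pairs span a bialgebra, with product $(L\times L',r+r')$ and coproduct $\sum_x[\hat0,x]\otimes[x,\hat1]$.

Call a central element $y$ with complement $y'$ a *separator* if $r(y)+r(y')=r(\hat1)$. For $a\le y$ and $b\le y'$, submodularity shows that $r(a)+r(b)-r(a\vee b)$ is nonnegative and weakly increasing in both variables. For a separator it therefore vanishes identically. So separators describe exactly the product decompositions of $(L,r)$.

If $y,z$ are separators, then $r(\hat1)$ is the sum of the values of $r$ on $y\wedge z$, $y\wedge z'$, $y'\wedge z$ and $y'\wedge z'$. Submodularity then shows that $y\wedge z$ is a separator. Thus the separators form a Boolean algebra, factorization is unique, and the bialgebra is polynomial. The disjoint union of the lattices is a model.

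To check independence, suppose $[y,\hat1]=\prod_i[y,y_i]$ as pairs. Suppose also that $y$ is a separator of each $[\hat0,y_i]$, with complement $b_i$. We show that $y$ is a separator of $L$, with complement $b=\bigvee_i b_i$.

Clearly $y\vee b=\hat1$. Also $(b_1\vee\dots\vee b_{i-1})\wedge b_i\le y\wedge b_i=\hat0$, so

$$r(b)\le\sum_i r(b_i)=\sum_i\big(r(y_i)-r(y)\big)=r(\hat1)-r(y).$$

The same computation applies to the rank function of $L$, and gives $y\wedge b=\hat0$. Submodularity now gives $r(y)+r(b)=r(\hat1)$.

For any $a\in L$, the modular law and the centrality of $y$ in $[\hat0,y_i]$ give

$$(a\vee y)\wedge y_i=y\vee(a\wedge y_i)=y\vee(a\wedge b_i).$$

Taking the join over $i$ yields $a\vee y\le y\vee(a\wedge b)$. By the modular law again,

$$a=a\wedge\big(y\vee(a\wedge b)\big)=(a\wedge y)\vee(a\wedge b).$$

So the join map $[\hat0,y]\times[\hat0,b]\to L$ is onto. By modularity, $a\mapsto(a\wedge y,a\wedge b)$ is its inverse. Hence $y$ is central, and it is a separator.

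Taking $r=0$ gives the incidence Hopf algebra of all finite modular lattices. Taking $L$ Boolean gives the Hopf algebra of generalized permutahedra.

### 6.3 Set families

Consider families $\mathcal F\subseteq2^I$ that contain $\varnothing$ and are closed under union and intersection. Following [MM], the product of families on disjoint ground sets is $\mathcal F*\mathcal G=\{F\cup G:F\in\mathcal F,\ G\in\mathcal G\}$. The coproduct is $\sum_{A\subseteq I}\mathcal F|_A\otimes\mathcal F/A$, where

$$\mathcal F|_A=\{F\cap A:F\in\mathcal F\},\qquad \mathcal F/A=\{F\in\mathcal F:F\cap A=\varnothing\}$$

have ground sets $A$ and $I\setminus A$.

The family factors along $A$ exactly when it is closed under $(F,F')\mapsto(F\cap A)\cup(F'\setminus A)$. Such sets $A$ form a Boolean algebra, so factorization is unique. The posets $2^I$, with weights $w(X\subseteq Y)=(\mathcal F|_Y)/X$, form a model.

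Suppose $\mathcal F/A=\mathcal G_1*\dots*\mathcal G_m$ on ground sets $B_1,\dots,B_m$, with $m\ge1$. Suppose also that $\mathcal F|_{A\cup B_i}=\mathcal F|_A*\mathcal G_i$ for all $i$. Let $F\in\mathcal F$.

Each $F\cap B_i$ lies in $\mathcal G_i$, so $F\setminus A\in\mathcal F/A$. There are also $F_i\in\mathcal F$ with $F_i\cap(A\cup B_i)=F\cap A$, so $F\cap A=\bigcap_iF_i\in\mathcal F$. Closure under union gives $\mathcal F=\mathcal F|_A*\mathcal F/A$. This is the independence condition.

This example shows that posets cannot replace antimatroids in Theorem B. For $\mathcal F=\{\varnothing,a,b,ab,abc\}$, the diagram of $\varnothing\subset a\subset ab\subset abc$ has lattice $2^{\{a,b,c\}}\setminus\{\{c\}\}$, which is not distributive.

### 6.4 Coxeter groups and torsion classes

For a poset with finite intervals, let $w(x\le y)$ be the product of the isomorphism classes of the indecomposable factors of $[x,y]$. This is a model of the incidence Hopf algebra generated by its intervals. The factorization $x\le y\le z$ is split exactly when $y$ is central in $[x,z]$.

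In each remaining case we define a *support* $\sigma(f)$ for each arrow, and a relation $\sim$, such that:

- **(S1)** $f\perp g$ if and only if $a\sim b$ for all $a\in\sigma(f)$ and $b\in\sigma(g)$.
- **(S2)** $\sigma(g)$ is the union of the supports of the components of $g$.

These two properties immediately imply the independence condition.

**Noncrossing partitions.** Let $W$ be a finite Coxeter group with Coxeter element $c$, and let $NC(W)=[1,c]$ in absolute order. Put $\mathrm{Mov}(g)=\operatorname{im}(g-1)$. We use the following standard facts ([Be], [Ar, Ch. 2]).

- For $x\le y\le c$, we have $x^{-1}y\le c$, and left translation gives $[x,y]\cong[1,x^{-1}y]$.
- The map $\mathrm{Mov}$ is injective on $NC(W)$, and $\dim\mathrm{Mov}$ is the rank function.
- The reflections below $g\le c$ are those with roots in $\mathrm{Mov}(g)$. They generate a parabolic subgroup $W_g$ with Coxeter element $g$, and $[1,g]=NC(W_g)$.
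- The reflections in any shortest factorization of $g$ already generate $W_g$.

Label the arrow $x\le y$ by $g=x^{-1}y$. Let its support be the set of reflections below $g$, and let $\sim$ be orthogonality of roots. Every atom of a product lies in one factor, which gives (S2).

For (S1), let $f\le h=fg$. If $\mathrm{Mov}(f)$ and $\mathrm{Mov}(g)$ are orthogonal, then $W_h=\langle W_f,W_g\rangle=W_f\times W_g$. So $[1,h]=[1,f]\times[1,g]$.

Conversely, let $f$ be central in $[1,h]$, with complement $f'$. Every root of $W_h$ lies in $\mathrm{Mov}(f)$ or $\mathrm{Mov}(f')$. Comparing ranks gives $\mathrm{Mov}(h)=\mathrm{Mov}(f)\oplus\mathrm{Mov}(f')$. If roots $\beta,\gamma$ from different summands were not orthogonal, the root $s_\beta(\gamma)$ would lie in neither summand.

So the summands are orthogonal, and $W_h=W_f\times W_{f'}$. Write $h=h_1h_2$ accordingly. Then $h_1\le h$ and $\mathrm{Mov}(h_1)=\mathrm{Mov}(f)$, so $h_1=f$ and $g=h_2\in W_{f'}$. This proves (S1).

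In particular, $g$ is prime exactly when $W_g$ is irreducible. Describing diagrams by exchanges, as in §2, gives a formula that is uniform in $W$.

**Corollary 3.** Write $N_W$ for the class of $NC(W)$. Then

$$S(N_W)=\sum(-1)^k\,N_{W_{g_1}}\cdots N_{W_{g_k}}.$$

The sum runs over factorizations $c=g_1\cdots g_k$ with additive reflection length and all $W_{g_i}$ irreducible, taken up to interchanging adjacent factors with orthogonal moved spaces.

For example,

$$S(N_{B_3})=-N_{B_3}+6N_{A_1}N_{A_2}+6N_{A_1}N_{B_2}-21N_{A_1}^3.$$

**Weak order.** In right weak order we again have $[x,y]\cong[1,x^{-1}y]$. Let $\sigma(g)$ be the set of simple reflections in a reduced word of $g$. Put $s\sim t$ when $s,t$ are distinct and commute.

If the supports $I$ of $f$ and $I'$ of $g$ are related elementwise, then $W_{I\cup I'}=W_I\times W_{I'}$. Hence $[1,fg]=[1,f]\times[1,g]$.

Conversely, let $f$ be central in $[1,fg]$, with complement $f'$. Maximal chains of $[1,f]$ and $[1,f']$ span a grid of four-element intervals of length two. Each such interval has the form $\{x,xs,xt,xst\}$ with $s\sim t$, and its opposite edges carry the same simple reflection. Reading along the sides of the grid gives $g=f'$ and proves (S1). By induction, every element is a reduced product of its components, which gives (S2).

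**Torsion classes.** Let a finite-dimensional algebra have finitely many torsion classes. The linearly oriented quivers of type A give the Tamari lattices. A *brick* is a module whose endomorphism ring is a division ring.

For torsion classes $\mathcal U\subseteq\mathcal T$, the *heart* consists of the modules in $\mathcal T$ that receive no nonzero map from $\mathcal U$. It is closed under extensions. Let $\sigma(\mathcal U,\mathcal T)$ be its set of bricks, up to isomorphism. We use three facts from [DIRRT, §3] and [RST, §§4, 8].

- Every module in the heart is filtered by these bricks.
- These bricks correspond bijectively to the join-irreducibles of $[\mathcal U,\mathcal T]$, with $\sigma(\mathcal U,\mathcal V)$ corresponding to those below $\mathcal V$. Dually, they correspond to the meet-irreducibles, with $\sigma(\mathcal V,\mathcal T)$ corresponding to those above $\mathcal V$.
- The map $\mathcal V\mapsto(\sigma(\mathcal U,\mathcal V),\sigma(\mathcal V,\mathcal T))$ identifies $[\mathcal U,\mathcal T]$ with the lattice of pairs $(\mathcal X,\mathcal Y)$ of subsets of $\sigma(\mathcal U,\mathcal T)$ that are maximal subject to $\mathrm{Hom}(\mathcal X,\mathcal Y)=0$.

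Put $X\sim Y$ when $\mathrm{Hom}$ and $\mathrm{Ext}^1$ vanish between $X$ and $Y$ in both directions. A join-irreducible of a product lies in one factor, which gives (S2).

For (S1), put $\mathcal X=\sigma(\mathcal U,\mathcal V)$ and $\mathcal Y=\sigma(\mathcal V,\mathcal T)$. Suppose they are related elementwise. By the first fact, the $\mathcal V$-torsion sequence of every module in the heart splits. So $\sigma(\mathcal U,\mathcal T)=\mathcal X\sqcup\mathcal Y$, with no nonzero maps between the two parts. By the third fact, the interval is a product in which $\mathcal V$ is central.

Conversely, let $\mathcal V$ be central, with complement $\mathcal V'$. The second fact gives

$$\sigma(\mathcal U,\mathcal T)=\mathcal X\sqcup\sigma(\mathcal U,\mathcal V')=\mathcal Y\sqcup\sigma(\mathcal V',\mathcal T).$$

The sets $\mathcal X$ and $\mathcal Y$ are disjoint, and so are $\sigma(\mathcal U,\mathcal V')$ and $\sigma(\mathcal V',\mathcal T)$. Hence $\mathcal Y=\sigma(\mathcal U,\mathcal V')$ and $\mathcal X=\sigma(\mathcal V',\mathcal T)$. So $\mathrm{Hom}$ vanishes between $\mathcal X$ and $\mathcal Y$ in both directions.

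A nonsplit extension of two Hom-orthogonal bricks is a brick. Indeed, an endomorphism induces endomorphisms of both ends. Compatibility with the nonzero extension class makes these both invertible or both zero. In the second case, the endomorphism itself vanishes by Hom-orthogonality.

So a nonsplit extension between a brick of $\mathcal X$ and a brick of $\mathcal Y$ would belong to $\mathcal X\sqcup\mathcal Y$. It would be linked by nonzero maps to both parts, which is impossible. Thus $\mathrm{Ext}^1$ vanishes in both directions. This proves (S1) and completes the proof of Theorem C. ∎

### 6.5 An example where the condition fails

Let $L$ be the face lattice of the 3-cube, and let $t$ be the class of the two-element chain. The chains of weight $t^4$ are those whose steps are all Boolean. There are 48 of length four, 72 of length three, 20 of length two, and none of length one.

By (2), the coefficient of $t^4$ in $S(L)$ is $48-72+20=-4$. So even for Eulerian lattices, some hypothesis is needed for any formula in which monomials of degree $n$ carry the sign $(-1)^n$.
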